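\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{The space of polynomials with two unicritical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical value of a complex polynomial is unicritical if only one critical point lies above it. We give the topological classification of indecomposable polynomials having two unicritical values. The two multiplicities, the degree and the ramification over the other critical values are arbitrary. The passport is not a complete invariant: it carries one or two topological types, and we list the passports that carry two. These start in degree $15$, and the two types are separated by an explicit sign.
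\end{abstract}

\section{Introduction}

Two complex polynomials $P_1,P_2$ are \emph{topologically equivalent} if $P_2=\varphi\circ P_1\circ\psi$ for orientation preserving homeomorphisms $\varphi,\psi$ of the plane. The classification up to this equivalence is a problem going back to Thom \cite{Thom}, see \cite[Section~5.4]{LZ}.

The first invariant of a polynomial of degree $n$ is its \emph{passport} $\Pi$. This is the list of the nontrivial partitions of $n$ formed by the multiplicities in the fibers over its $k$ finite critical values. The \emph{defect} of a partition is $n$ minus the number of its parts, and the defects in a passport add up to $n-1$. Let $\HH(\Pi)$ be the space of polynomials with passport $\Pi$. Its connected components are the topological types. A polynomial is \emph{indecomposable} if it is not a composition of two polynomials of smaller degrees. Such polynomials fill a union $\HH^{\rm ind}(\Pi)$ of components.

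Polynomials with $k\le2$ are rigid and correspond to plane trees, so we assume $k\ge3$. Khovanskii and Zdravkovska \cite{KZ} proved that $\HH(\Pi)$ is connected when most critical values are simple. The same holds when all critical values but one are simple \cite{Waj}, and when all of them are \emph{unicritical}, that is, have a partition $(\alpha,1,\dots,1)$ \cite{LO}. Computations in small degree \cite{EHZZ,JZ} show that extra components come from compositions and from some sporadic passports. Bogatyr\"ev and Gendron \cite{BG} classified the components for the passports of the Pell-Abel equation, where all the critical points are simple and only two critical values are not.

We first single out the passports that carry a further invariant.

\begin{defn}
A passport is \emph{signed} if one of its partitions $\lambda$ has pairwise distinct parts and one of the following holds:
\begin{enumerate}[(i)]
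\item all the parts of all the other partitions are odd;
\item all the parts of $\lambda$ are odd and all the other partitions have even defect.
\end{enumerate}
\end{defn}

\begin{thrm}\label{thm:sign}
If $\Pi$ is signed, there is a locally constant surjection $\HH(\Pi)\to\{\pm1\}$.
\end{thrm}

In case (ii) this sign comes from the classical splitting of conjugacy classes in the alternating group. In case (i) it is a relative of Zapponi's Galois invariant of trees \cite{Zap} and of the parity of isoresidual fibers \cite{CGPT}. Our main result says that, in the presence of two unicritical values, there is no other invariant.

\begin{thrm}\label{main}
Let $\Pi$ be a passport with $k\ge3$ critical values, at least two of them unicritical. If the parts of some partition have a common divisor greater than $1$, then $\HH^{\rm ind}(\Pi)$ is empty. Otherwise $\HH^{\rm ind}(\Pi)$ has exactly two components when $\Pi$ is signed, and they are distinguished by the sign. It is nonempty and connected when $\Pi$ is not signed.
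\end{thrm}

The first assertion is trivial, since in that case $P$ minus a constant is a power of a polynomial. The theorem does not settle Thom's problem in full: passports with at most one unicritical value are outside its scope.

In Section~\ref{sec:cacti} we recall the translation of the problem into permutations. In Section~\ref{sec:pict} we represent a polynomial by a forest and describe what happens to it when the two unicritical values move. The upper bound for the number of components is obtained in Section~\ref{sec:upper}, by bringing every forest to a standard form. The signs and the exact count are the subject of Section~\ref{sec:inv}. This plan, the rolling of trees and the use of a small tree as a catalyst are borrowed from \cite{BG}.

\paragraph{Applications.} We give three consequences of Theorem~\ref{main}.

\smallskip
{\bf (A) Many critical values.} A passport with $k\geq 3$ that contains a unicritical value of even multiplicity is never signed. Moreover, at least $2k-n+1$ critical values are simple. Hence:

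\begin{cor}
An indecomposable polynomial of degree $n$ with $k\geq3$ and $k>n/2$ is topologically determined by its passport.
\end{cor}

{\bf (B) Passports with two topological types.} Let $\lambda$ have $2s+1\ge5$ distinct parts without common divisor, and complete it by $s$ partitions $(3,1,\dots,1)$. This passport is signed. The monodromy group of an indecomposable polynomial with this passport is primitive and contains a $3$-cycle. It is therefore $A_n$ or $S_n$, according to the parity of the defect of $\lambda$.

\begin{cor}
For every $k\ge3$ there are topologically inequivalent indecomposable polynomials with $k$ critical values, the same passport, and the same monodromy group $A_n$ or $S_n$.
\end{cor}

The smallest example has degree $15$ and $\lambda=(5,4,3,2,1)$.

\smallskip
{\bf (C) Pell-Abel equations.} In Section~\ref{sec:PA} we classify the primitive solutions of $P^2-DQ^2=1$ whose critical points outside $P^{-1}(\pm1)$ have prescribed multiplicities. For simple critical points this gives back the main theorem of \cite{BG} in genus at least $2$.

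\section{Space of polynomials with a given passport}\label{sec:cacti}

Permutations act on the right, and $g^h=h^{-1}gh$. A \emph{cactus} with passport $\Pi$ is a sequence of permutations in $S_n$ whose cycle types are the partitions of $\Pi$, in some order, and whose product is an $n$-cycle. A \emph{Hurwitz move} replaces two consecutive terms $(g,h)$ by $(h,g^h)$ or by $(ghg^{-1},g)$. Two cacti are \emph{equivalent} if they are related by Hurwitz moves and simultaneous conjugation. In particular, a cyclic rotation of the sequence gives an equivalent cactus. We use three classical facts.

\begin{enumerate}[(F1)]
\item The components of $\HH(\Pi)$, and the topological types with passport $\Pi$, correspond bijectively to the equivalence classes of cacti \cite{KZ,LZ}.
\item Every list of partitions of $n$ of total defect $n-1$ is realized by a cactus \cite{EKS,KZ}.
\item A polynomial is indecomposable if and only if the group generated by its cactus is primitive \cite{Ritt}.
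\end{enumerate}

To a sequence of permutations $\sigma_1,\sigma_2,\dots$ we associate a graph. It has a \emph{sheet} for each element of $\{1,\dots,n\}$ and a \emph{vertex of color $j$} for each cycle of $\sigma_j$. The edge $(u,j)$ joins the sheet $u$ to the cycle of $\sigma_j$ containing it. The edges at a vertex are cyclically ordered. Vertices of degree $1$, that is, fixed points, are called \emph{leaves}. When the total defect is $n-1$, the sequence is a cactus if and only if its graph is connected, and then the graph is a tree.

\section{Pictorial representation}\label{sec:pict}

In this section and the next one, $\Pi$ has two unicritical values of multiplicities $\alpha\ge\beta\ge2$. We set
\[
p=\alpha+\beta-1\ge3,\qquad \ell=\gcd(\alpha-1,\beta-1).
\]
The other partitions are $\lambda_1,\dots,\lambda_K$, where $K=k-2$. Their defects $d_j$ add up to $n-p$. We number them so that $d_1$ is the largest, and we call the color $1$ \emph{black}. A partition with no part $1$ has defect at least $n/2$, so only $\lambda_1$ can be such.

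\subsection{Forests and their contours}

A \emph{state of color $j\in\ZZ/K$} is a cactus of the form
\[
(x,y,\sigma_j,\sigma_{j+1},\dots,\sigma_{j-1}),
\]
where $\sigma_i$ has type $\lambda_i$ and $x,y$ are an $\alpha$-cycle and a $\beta$-cycle, in either order. Every cactus is equivalent to a state.

The graph $F$ of $\sigma_1,\dots,\sigma_K$ is a forest of $p$ trees. Each of the cycles $x,y$ meets a tree at most once, and exactly one tree meets both. The \emph{size} $m_X$ of a tree $X$ is its number of sheets, and $m_S=\sum_{X\in S}m_X$ for a set $S$ of trees. A \emph{star} is a tree with only one black vertex. All its other vertices are leaves. A tree of size $1$ is a star.

The \emph{branch} at an edge $(u,j)$ is the part of the tree that this edge separates from $u$. The \emph{contour} of $X$ is the cyclic order on its $Km_X$ edges in which $(u,j)$ is followed by $(u^{\sigma_j},j+1)$. Once an edge of $X$ is marked, we index the positions along the contour by $i\in\ZZ$, starting from the mark. We write $s_X(i)$ for the number of sheets of the branch at position $i$. The edges at the sheets of this branch occupy the positions $i+1,\dots,i+Ks_X(i)$. Thus, if $(u,j)$ has position $i$, then
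\begin{equation}\label{next}
(u,j+1)\ \text{ has position }\ i+Ks_X(i)+1 .
\end{equation}
A \emph{step} is a displacement by $K$ positions. On the edges of color $j$ it is induced by $\tau=\sigma_j\sigma_{j+1}\cdots\sigma_{j-1}$, which has one cycle on each tree.

\subsection{Useful deformations}

The following operations on a state of color $j$ are composed of Hurwitz moves and cyclic rotations.

\begin{description}
\item[Twisting:] $(x,y)\mapsto(y,x^y)$.
\item[Pushing:] $(x,y)\mapsto(y^\tau,x)$.
\item[Rolling:] $(x,y)\mapsto(x^{\sigma_j},y^{\sigma_j})$, and the color becomes $j+1$.
\item[Exchange:] $\sigma_j\mapsto\sigma_j'=y\sigma_jy^{-1}$ and $(x,y)\mapsto(x^{\sigma_j'},y)$, and the color becomes $j+1$.
\end{description}

A \emph{class} is an equivalence class of states under these operations and simultaneous conjugation. Only the exchange modifies the forest. It \emph{involves} the trees met by $y$: each sheet $u$ in the support of $y$ loses its branch of color $j$ and \emph{receives} that of $u^y$. The other trees are unchanged.

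A state is \emph{touching} if the supports of $x$ and $y$ meet. Then
\[
x=(u,u_1,\dots,u_r),\quad y=(u,w_1,\dots,w_t),\quad xy=(u,u_1,\dots,u_r,w_1,\dots,w_t).
\]
The $p$-cycle $xy$ determines a cyclic order of the trees and a \emph{marked} edge of color $j$ in each of them. Twisting preserves $xy$, and twisting twice conjugates $(x,y)$ by $xy$. So twisting connects all the touching states with the same forest, order and marks. We may therefore take for $y$ any $\alpha$ or $\beta$ consecutive trees. Rolling advances all the marks by one position.

When $x$ and $y$ are disjoint, twisting simply swaps them. Hence we can replace $y$ by $y^\tau,y^{\tau^2},\dots$ until it touches $x$. We always do so after an exchange.

Let us apply the same procedure to the touching state above, and let $Y$ be the tree of $u$. The cycles touch again after $m_Y$ pushes, and the pair is then $(y^{\tau^{m_Y}},x)$. This gives one more deformation.

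\begin{description}
\item[Jump:] any tree $Y$ moves backwards over the $\alpha-1$, or the $\beta-1$, trees preceding it, and the marks of these trees advance by $m_Y$ steps.
\end{description}

\begin{lmm}\label{order}
Jumps realize every even permutation of the order of the trees, and every permutation if $\alpha$ or $\beta$ is even. In particular, $y$ can be made to pass through any $\alpha$ or $\beta$ given trees in any given cyclic order.
\end{lmm}

\begin{proof}
An $\alpha$-cycle and a $\beta$-cycle of $S_p$ with exactly one common point generate $A_p$ if $\alpha,\beta$ are odd, and $S_p$ otherwise. In the first case at least two trees lie outside $y$, and they serve to adjust the parity.
\end{proof}

\subsection{Shifting the marks}

The group $A(F)=\bigoplus_X\ZZ/m_X$ acts on the states with forest $F$. An element $g$ advances by $g_X$ steps the points of $x$ and $y$ lying in $X$. This action commutes with twisting, pushing and rolling. Let $G_0(F)$ be the subgroup of those $g$ for which every state with forest $F$ is connected to its shift by these three operations. We write $\one_S\in A(F)$ for the indicator vector of a set $S$ of trees, and $\one$ for that of all trees.

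\begin{lmm}\label{loops}
The group $G_0(F)$ contains
\begin{enumerate}[(a)]
\item $\one$;
\item $m_S\one_S$, whenever $|S|=\alpha$ or $|S|=\beta$;
\item $m_Z(n+m_Z)\one_R$, whenever $|R|=\beta-1$ and $Z\notin R$.
\end{enumerate}
\end{lmm}

\begin{proof}
For (a), roll $K$ times. For (b), we may assume that the state is touching and that the trees of $S$ are consecutive. Let the last of them jump over the others, and do this $|S|$ times in all. The order is restored, and the mark of $X\in S$ has advanced by $m_S-m_X$ steps. For (c), let $R^c$ be the complement of $R$, which has $\alpha$ elements. The group contains
\[
(m_R+m_Z)\one_{R\cup\{Z\}}-(n-m_R)\one_{R^c}+(n-m_R)\one=(n+m_Z)\one_R+(m_R+m_Z)\one_{\{Z\}} ,
\]
and it remains to multiply by $m_Z$.
\end{proof}

\section{Deformation to forests of standard form}\label{sec:upper}

From now on the parts of $\lambda_1$ have no common divisor greater than $1$.

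\subsection{Standard forests}

\begin{defn}
A forest of type $\lambda_1,\dots,\lambda_K$ is \emph{standard} if it consists of a tree $T_0$ and $p-1$ stars, and the size of one of these stars is the smallest part of $\lambda_1$.
\end{defn}

\begin{lmm}\label{exist}
Choose $p-1$ parts of $\lambda_1$, including a smallest one. Suppose that either all the chosen parts equal $1$, or no remaining part equals $1$. Then there is a standard forest whose $p-1$ stars have the chosen sizes. In particular, standard forests exist.
\end{lmm}

\begin{proof}
There remain $1+\sum_{j\ge2}d_j$ parts. Let $n'$ be their sum. In the first case $n'=1+\sum_{j\ge1}d_j$, and in the second $n'\ge2+2\sum_{j\ge2}d_j$. In both cases $n'>2d_j$ for $j\ge2$. Since the parts of $\lambda_j$ greater than $1$ add up to at most $2d_j$, deleting parts $1$ turns $\lambda_j$ into a partition of $n'$. The total defect is $n'-1$, and (F2) provides $T_0$. The $p-1$ smallest parts are an allowed choice.
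\end{proof}

\begin{lmm}\label{blocks}
In any state, $x$ and $y$ preserve each block of any system of imprimitivity. Every state with a standard forest is primitive.
\end{lmm}

\begin{proof}
Our operations replace $x,y$ by conjugates in the monodromy group, so we may assume that they touch at a sheet $u$. If the cycle $x$ moves a block, its support is a union of blocks. The block of $u$ then contains a point fixed by $y$, but it does not contain $u^y$. This is absurd. The same argument applies to $y$.

Thus the $\sigma_j$ act transitively on the blocks, and every tree meets every block. The $\sigma_j$ with $j\ge2$ fix the sheets of a star, so in a standard forest they preserve all the blocks. Then $\sigma_1$ permutes the blocks cyclically, and their number divides every part of $\lambda_1$.
\end{proof}

The main result of this section is the following.

\begin{thrm}\label{standard}
Let $F_0$ be any standard forest. Every class of primitive states contains a state with forest $F_0$.
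\end{thrm}

\begin{cor}\label{upper}
If $\alpha$ or $\beta$ is even, the primitive states form one class. Otherwise they form at most two. These are represented by the touching states with forest $F_0$ and the two parities of the cyclic order.
\end{cor}

\begin{proof}
Rolling brings the mark of $T_0$ to any given edge, and all the marks of one color on a star are isomorphic. Only the cyclic order is left, and Lemma~\ref{order} applies. If $\alpha,\beta$ are odd then so is $p$, and the parity of a cyclic order makes sense.
\end{proof}

We fix a class $\OO$ of primitive states. The proof of Theorem~\ref{standard} has three stages.
\begin{enumerate}[(1)]
\item We split off a star, the \emph{catalyst}.
\item With its help we move the marks of two trees almost independently.
\item We build $T_0$ one vertex at a time.
\end{enumerate}

\subsection{Stage 1: creating a catalyst}

\begin{lmm}\label{compare}
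Let $X,C$ be trees with marks of the same color, let $b=m_C$, and suppose that $s_X(i)\ge s_C(i)$ for all $i\in\ZZ$.
\begin{enumerate}[(a)]
\item Every branch of $X$ with fewer than $b$ sheets is isomorphic to the branch of $C$ at the same position.
\item The marked tree $C$ is determined by $b$ and the marked tree $X$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) We use induction on the size of the branch $D$ of $X$. Let $i$ be its position, $e$ the degree of its root vertex, and $e'$ the degree of the vertex of $C$ at position $i$. The root vertex has $e-1$ sheets in $D$, and they carry smaller branches. By induction these are found in $C$ at the same positions. So the next $e-1$ sheets around the vertex of $C$ carry the same branches. If $e>e'$, then $D$ contains a copy of each of the $b$ sheets of $C$. If $e<e'$, then $s_C(i)>s_X(i)$. Hence $e=e'$.

(b) If all the branches of $X$ have fewer than $b$ sheets, then $C\simeq X$ by (a). Otherwise take a smallest branch of $X$ with at least $b$ sheets, say at position $i$. As above, the successive sheets of its root vertex carry the same branches as the successive sheets around the vertex of $C$ at position $i$. We recover $C$ by reading them until we have counted $b$ sheets.
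\end{proof}

\begin{prop}\label{catalyst}
Let $C$ be a tree of the least size among the trees of all the states of $\OO$. Then $C$ is a star.
\end{prop}

\begin{proof}
Let $b=m_C$. Let $a$ be the least positive number of steps by which the mark of $C$ can be shifted without changing the isomorphism type of the marked tree. It divides $b$. Consider a touching state of $\OO$ containing $C$, and let $X\ne C$ be one of its trees.

\smallskip
\emph{All sizes are divisible by $a$.} Reorder the trees so that $C$ receives from $X$. Rolling $i$ times and exchanging produces a tree of size $b-s_C(i)+s_X(i)$. So $s_X(i)\ge s_C(i)$ for all $i$. Shifting both marks by $m_X$ steps does not change the marked tree $X$, hence $a\mid m_X$ by Lemma~\ref{compare}(b). This holds in every state of $\OO$ containing $C$. In particular, jumps move the marks by multiples of $a$ steps. Therefore $s_X\ge s_C$ holds for the original marks as well.

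\smallskip
\emph{The function $s_X\bmod a$ has a period of $b$ steps.} Let $X'$ be a third tree. Reorder so that $X$ receives from $X'$ and $C$ is not involved. After an exchange all sizes are still divisible by $a$, so $s_X(i)\equiv s_{X'}(i)\pmod a$ for all $i$. Thus $m_{X'}$ steps are a period of $s_X\bmod a$, for every $X'\ne C$. Now choose a set $S$ of $\beta$ trees containing $X$ and $C$ but not $X'$. The congruence persists after the shift $m_S\one_S$, so $m_S$ steps are a period too. By subtraction, so are $b$ steps.

\smallskip
\emph{For the original marks, $s_X\equiv s_C\pmod a$.} Call a position of $X$ \emph{bad} if this fails there. Take a bad position $i$ with $s_X(i)$ least. By Lemma~\ref{compare}(a) we have $s_X(i)\ge b$. So the position $i+Kb$, which is also bad, is an edge at a sheet $u$ of the branch at $i$. All the edges at $u$, except the one leading to the root, carry smaller branches and are not bad. Going around $u$ by \eqref{next}, we see that the positions of the $K$ edges at $u$ are congruent modulo $Ka$ to those of the edges at a sheet of $C$. In both trees the sizes of the $K$ branches at a sheet add up to $-1$ modulo $a$. So the last edge at $u$ is not bad either, a contradiction.

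\smallskip
\emph{Conclusion.} Declare two sheets $u,u'$ of the forest equivalent if the positions of $(u,j)$ and $(u',j)$ are congruent modulo $Ka$. By \eqref{next} and the last claim, this does not depend on $j$. The relation is preserved by each $\sigma_j$, by the definition of the contour. It is preserved by $x$ and $y$, because the marked sheets are equivalent. There are $a<n$ classes, so primitivity gives $a=1$.

Thus the automorphisms of $C$ are transitive on its sheets. Suppose $b>1$. A color without leaves has defect at least $b/2$ in $C$, so there is exactly one such color $j$. Then $C$ has a single vertex of color $j$, and its other vertices are leaves. Since $s_X\ge s_C$, no tree has a leaf of color $j$. Hence $j=1$.
\end{proof}

\subsection{Stage 2: relative position of two marks}

Let $F$ be the forest of a state of $\OO$. Let $G\subset A(F)$ be the stabilizer of the set of states of $\OO$ with forest $F$. It contains $G_0(F)$. For two trees $X\ne B$, consider the differences $g_X-g_B$, where $g\in G$ and $g_X,g_B$ are arbitrary integer representatives. They form a subgroup $d\ZZ$ of $\ZZ$. The number $d=d(X,B)>0$ divides $m_X$ and $m_B$.

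Since $\one\in G$, we can move the mark of $B$ by any multiple of $d$ steps without leaving $\OO$. The mark of $X$ and the order of the trees do not change, although the other marks may.

\begin{prop}\label{phase}
Suppose that $F$ contains a star $C$ different from $X$ and $B$. Then $d=d(X,B)$ divides $\ell$ and is coprime to $n$. Moreover $m_Z\equiv-n\pmod d$ for every tree $Z\ne X,B$.
\end{prop}

\begin{proof}
By Lemma~\ref{loops}(b), $d$ divides $m_S$ for every set $S$ of $\alpha$ or $\beta$ trees containing $X$ but not $B$. If $\beta=2$, then $d$ divides all the sizes. If $\beta\ge3$, we compare sets $S$ differing in one tree. In both cases the trees other than $X,B$ have sizes congruent to a single $\mu$ modulo $d$, with $(\alpha-1)\mu\equiv(\beta-1)\mu\equiv0$. Hence $n\equiv(p-2)\mu\equiv-\mu$ and $d\mid\ell n$.

It remains to exclude a prime $q$ dividing both $d$ and $n$. Such a prime divides all the sizes. Some tree $Y\ne C$ has a black vertex whose degree is not divisible by $q$. Root $Y$ at a sheet and take such a vertex as far from the root as possible. The size of the branch it starts, plus one, is the sum of the black degrees in that branch. So this branch has size $\not\equiv-1\pmod q$, whereas the black branches of $C$ have size $m_C-1\equiv-1$.

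Choose a set $I$ of $\alpha$ trees containing $Y$, $C$ and exactly one of $X,B$. This is possible, since $Y\ne X,B$ forces $p\ge4$ and $\alpha\ge3$. Let $R$ be the complement of $I$.

Start from any state of $\OO$ with forest $F$. Make $y$ pass through $I$, roll the mark of $Y$ to the branch just found, and exchange. The exchanged branches are not all of congruent size, so the new forest has a tree $Z\notin R$ with $q\nmid m_Z$. Apply any multiple of the shift of Lemma~\ref{loops}(c). It affects only trees that were not involved, so we can undo the exchange and the preliminary moves. We obtain the initial state shifted by an arbitrary multiple of $m_Z(n+m_Z)\one_R$.

The number $m_Z(n+m_Z)$ may depend on the state, but it is always coprime to $q$. Hence $G$ contains the $q$-primary part of the cyclic group generated by $\one_R$. This part is generated by $N\one_R$ for some $N$ coprime to $q$. Since $R$ contains exactly one of $X,B$, we get $d\mid N$, a contradiction.
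\end{proof}

We make up for the remaining ambiguity $d$ by choosing the edge along which a vertex is attached.

\begin{lmm}\label{graft}
Let a state of $\OO$ contain a star $C$, another tree $X$, and a vertex $v$ of color $j$ and degree $e$ lying outside $C$ and $X$. Using only exchanges that involve neither $C$ nor $X$, we can reach a state with the following property. If $B$ is the tree of $v$ and $d=d(X,B)$, then the sizes $h_1,\dots,h_e$ of the components of $B\setminus v$ are all congruent to the same unit modulo $d$.
\end{lmm}

\begin{proof}
We maintain a set $\mathcal Z$ of \emph{frozen} trees, initially $\{C\}$. These trees and $X$ are never involved in an exchange. Let $D$ be the largest divisor of $\ell$ which is coprime to $n$ and divides $n+m_Z$ for all $Z\in\mathcal Z$. Then $d\mid D$ by Proposition~\ref{phase}.

Whenever a tree other than $X$ and the current $B$ has size $\not\equiv-n\pmod D$, we freeze it. This at least halves $D$. If $D=1$ we are done. So suppose that $D\ge2$ and that no tree can be frozen. Then $|\mathcal Z|\le\log_2\ell$. An exchange leaves at least $\beta-1\ge\ell\ge1+|\mathcal Z|$ trees uninvolved, so it can avoid $\mathcal Z$ and $X$.

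There is a tree $Z\notin\mathcal Z\cup\{X,B\}$ with $d(B,Z)=1$. Indeed, by Proposition~\ref{phase} a prime factor of $d(B,Z)$ divides $\ell$ and divides the sizes of $B$ and $Z$ only. So at most $\log_2\ell$ trees $Z$ fail, while $p-2\ge2\ell-1>2\log_2\ell$.

We choose in $Z$ an edge of color $j$, whose branch has $s$ sheets, such that $-n-s$ is a unit modulo $D$. If $Z$ has a leaf of color $j$, we take $s=0$. Otherwise consider the tree obtained from $Z$ by deleting all the leaves. Any extremity of it is a sheet whose only nontrivial branch has color $j$. There $s=m_Z-1$ and $-n-s\equiv1$.

Since $d(B,Z)=1$, for each $t\le e$ there is an exchange in which $B$ receives this branch at the $t$-th edge of $v$. It produces a tree of size $h_t+s$ that does not contain $v$. If $h_t+s\not\equiv-n\pmod D$ for some $t$, we perform this exchange, freeze the new tree and start again with a smaller $D$. Otherwise all the $h_t$ are congruent to $-n-s$.
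\end{proof}

In the situation reached in the lemma, $d$ divides $m_B=\sum h_t$, and hence $d\mid e$. Consecutive edges of $v$ are $h_t$ steps apart on the contour of $B$, so these edges represent all the residues modulo $d$.

Now order the trees so that $X$ receives from $B$ and $C$ is not involved. Roll the mark of $X$ to any chosen edge of color $j$. We can then bring the mark of $B$ to an edge of $v$, and an exchange attaches $v$ to $X$ at the chosen edge. We call this \emph{grafting}. Note that if the $t$-th edge of $v$ can be used, then so can the $(t+d)$-th, with the same order of the trees.

\subsection{Stage 3: growing a prescribed tree}

\begin{prop}\label{grow}
Let a state of $\OO$ contain a star $C$. Let $T$ be a tree with $K$ colors having, for each color and degree, at most as many vertices as the forest has outside $C$. Then some state of $\OO$ has both $C$ and $T$ among its trees.
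\end{prop}

\begin{proof}
Let $\Sigma$ be a connected part of $T$ made of a base sheet and of some vertices with all their adjacent sheets. Suppose that a tree $X\ne C$ contains a copy of $\Sigma$ whose vertices have the right degrees. At first $\Sigma$ is a single sheet and $X$ is arbitrary.

If $\Sigma\ne T$, take an edge $(u,j)$ of $T$ that joins a sheet of $\Sigma$ to a vertex outside $\Sigma$. The forest has a vertex $v$ of the same color and degree outside $\Sigma$ and $C$. If $v$ lies in $X$, it belongs to a branch attached to a sheet of $\Sigma$ and disjoint from $\Sigma$. An exchange not involving $C$ passes this branch to another tree. So we may assume that $v$ is outside $X$. We graft $v$ at $(u,j)$. This leaves $\Sigma$ and $C$ intact and adds one vertex to $\Sigma$. In the end $\Sigma=T$, and then $X=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
Let $C$ be the star of Proposition~\ref{catalyst}. Its size is the smallest part of $\lambda_1$. This is clear if $m_C=1$. If $m_C>1$, we have seen that $\lambda_1$ has no part $1$. Were there a part smaller than $m_C$, Lemma~\ref{exist} would give a forest containing both $C$ and a smaller star. By Proposition~\ref{grow} this smaller star would appear in $\OO$, contrary to the choice of $C$.

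So $C$ is isomorphic to one of the $p-1$ stars of $F_0$, and Proposition~\ref{grow} applies to $T_0$. The other $p-1$ trees share $p-1$ black vertices. They are therefore the stars of $F_0$.
\end{proof}

\section{Invariants}\label{sec:inv}

\subsection{The two signs}

In this subsection $\Pi$ is any signed passport. Given a cactus, let $\sigma$ be its term of type $\lambda$. We call the $r$ cycles of $\sigma$ black, and we number them by increasing length.

\paragraph{Case (i).} Let $\gamma$ be a nontrivial cycle of another term. Since the graph is a tree, the points of $\gamma$ lie in distinct black cycles. So $\gamma$ induces a cycle $\bar\gamma\in S_r$ of the same odd length. The $\bar\gamma$ form a hypertree on $r$ points. Hence $r$ is odd and their product, in any order, is an $r$-cycle. The $r$-cycles form two conjugacy classes of $A_r$, and we let $\zeta=\pm1$ record the class of this product. For $3$-cycles this is the sign of a hypertree used in \cite{MV}.

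The sign $\zeta$ does not depend on the order of the factors. Indeed, an extreme factor of the hypertree inserts a fixed string of even length into the cycle formed by the others. The place of the insertion does not affect the parity, and we conclude by induction.

Consider a Hurwitz move on two terms $g,h$ other than $\sigma$. Each orbit of $\langle g,h\rangle$ meets a black cycle at most once. The product of the factors coming from this orbit, those of $g$ first, is induced by a cycle of $gh$. It is unchanged by the move, and so is $\zeta$. Conjugating a term by $\sigma^{\pm1}$ does not change the $\bar\gamma$ at all. Finally, up to simultaneous conjugation and cyclic rotation, the move $(\sigma,g)\mapsto(g,\sigma^g)$ is a succession of moves of $g$ across the terms other than $\sigma$. So $\zeta$ is an invariant.

\paragraph{Case (ii).} Here $n$ is odd and all the terms are even. Let $c$ be their product. Fix a permutation $\sigma_0$ of type $\lambda$ and an $n$-cycle $c_0$, and put
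\[
\kappa=\sgn(h)\sgn(h'),\qquad\text{where }\ \sigma^h=\sigma_0,\quad c^{h'}=c_0 .
\]
This is well defined because the centralizers of $\sigma_0$ and $c_0$ lie in $A_n$. It is unchanged by simultaneous conjugation. A Hurwitz move preserves $c$ and conjugates $\sigma$ by an even permutation, so $\kappa$ is an invariant.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
It remains to see that both signs occur. In any cactus there are two black cycles each containing only one point moved by the other terms. Call these points $u$ and $u'$. Conjugate all the terms except $\sigma$ by $(u\,u')$. This swaps two extreme black vertices of the tree and gives a cactus with the same passport. In case (i), the product of the $\bar\gamma$ is conjugated by a transposition. In case (ii), put $\sigma$ first. The two black cycles are then strings of odd length in $c$, and these strings are interchanged. In both cases the sign changes.
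\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We return to the notation of Section~\ref{sec:pict}. By Lemmas~\ref{exist} and~\ref{blocks}, $\HH^{\rm ind}(\Pi)$ is nonempty. Since $k\ge3$, a unicritical partition has at least two parts $1$. A partition with distinct parts has defect at least $(n-1)/2$, so it can only be $\lambda_1$.

If $\alpha$ or $\beta$ is even, then $\Pi$ is not signed and Corollary~\ref{upper} concludes. Let $\alpha,\beta$ be odd, so that $p\ge5$. There are at most two components. Their representatives in Corollary~\ref{upper} differ by the swap of two stars, which is the operation used in the proof of Theorem~\ref{thm:sign}. If $\Pi$ is signed, they have opposite signs and we are done. If it is not, we must connect them. There are three cases.

\paragraph{Case 1: $\lambda_1$ has a repeated part.} As $p-1\ge4$, Lemma~\ref{exist} gives a standard forest in which two of the stars have the same size. Swapping them gives a conjugate state.

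\paragraph{Case 2: $n$ is odd and the parts of $\lambda_1$ are distinct and odd.} Since $\Pi$ is not signed, some $\sigma_j$ is odd. For a state of color $j$ we can still define $\kappa$, using $\sigma_1$ and
\[
c=\sigma_1\cdots\sigma_{j-1}\,xy\,\sigma_j\cdots\sigma_K .
\]
The four operations of Section~\ref{sec:pict} conjugate $\sigma_1$ and $c$ only by even permutations. Hence $\kappa$ is constant on classes, and it distinguishes the two primitive classes. Take a state of color $1$, and let $\sigma_j$ be its first odd term. Conjugating $\sigma_1,\dots,\sigma_j$ by their product is a succession of Hurwitz moves. It preserves $c$ and changes $\kappa$. So the two classes lie in one component.

\paragraph{Case 3: the parts of $\lambda_1$ are distinct, and $n$ or one of these parts is even.} Since $\Pi$ is not signed, there is a vertex $w$ of some color $j\ge2$ with even degree $e$.

Choose a set $\Gamma$ of $p-2+e$ black vertices. We include the smallest one, and one of even degree if there is any. The remaining black vertices have degree at least $2$. As in Lemma~\ref{exist}, there is a tree $X$ formed by them and by all the non-black vertices of degree at least $2$ other than $w$, together with leaves. It has a leaf of color $j$, and we fix one.

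By Theorem~\ref{standard} and Proposition~\ref{grow}, some primitive state contains $X$ and the smallest star. Apart from $X$, its forest consists of $p-2$ stars and a tree $B$ made of $w$ and $e$ black vertices. Apply Lemma~\ref{graft} to $w$. The forest keeps this description, and the $h_t$ are the degrees of the black vertices of $B$.

The number $d=d(X,B)$ is odd. Otherwise, by Proposition~\ref{phase} and Lemma~\ref{graft}, $n$ and all the degrees in $\Gamma$ would be odd. So we can graft $w$ at the fixed leaf of $X$ along two edges whose indices have opposite parities, with the same order of the trees.

Each of the two resulting states is described by a list of the elements of $\Gamma$. First come the $e-1$ black vertices hanging on $w$, in their order around it. Then come the $p-1$ stars, in their cyclic order after the large tree. Passing from one edge of $w$ to the next changes this list by an $e$-cycle, which is odd. Jumps change the list by even permutations, and so do the pushes that follow an exchange. Hence our two lists have opposite parities.

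Finally, roll the mark of the large tree to a black vertex hanging on $w$, and exchange. This replaces that vertex by the black vertex of any chosen star, and it changes the list by a cycle of odd length. In this way we bring both states to one standard forest without changing the parities of their lists. Their cyclic orders then have opposite parities, and the two states lie in the same class. This completes the proof. \qed

\section{Pell-Abel equations}\label{sec:PA}

A polynomial $P$ of degree $n$ solves a unique equation $P^2-DQ^2=1$ with $D$ monic and square free, say of degree $2g+2$. The solution is \emph{primitive} if it is not of the form $\pm T_m\circ R$, where $T_m$ is the Chebyshev polynomial of degree $m>1$. The \emph{degree partition} of \cite{BG} records the numbers $e^\pm$ of roots of $D$ at which $P=\pm1$.

\begin{cor}
Let $g=g_1+\dots+g_h$ with $h\ge2$ and $g_i\ge1$, and let $n\ge g+2$. Let $e^++e^-=2g+2$, with $0<e^\pm\le n$ and $e^\pm\equiv n\pmod 2$. Consider the primitive solutions $P$ of degree $n$ such that
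\begin{enumerate}[(a)]
\item $P\mp1$ has $e^\pm$ simple roots, and its other roots are double;
\item the other critical points have multiplicities $g_1+1,\dots,g_h+1$ and distinct critical values.
\end{enumerate}
These solutions form a nonempty connected family.
\end{cor}

\begin{proof}
Conditions (a) and (b) prescribe a passport with $k\ge3$ and at least two unicritical values. Each of its partitions has a part $1$ and a repeated part. By Theorem~\ref{main}, its indecomposable polynomials form a single topological type. Our deformations keep track of which critical value is which, so the family remains connected when two of the values are normalized to $\pm1$. If one of $\pm1$ is a regular value, its position adds only a connected choice.

It remains to see that such a primitive solution is indecomposable. Let $P=P_1\circ P_2$ with both degrees greater than $1$. By Lemma~\ref{blocks}, $P_1$ is unramified over the $h$ values in (b). So its critical points are simple and lie over $\pm1$. Hence $P_1=\pm T_m$ after an affine change of variable.
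\end{proof}

\begin{thebibliography}{EHZZ}

\bibitem[BG]{BG} A.~Bogatyr\"ev and Q.~Gendron, \emph{The space of solvable Pell-Abel equations}, arXiv preprint, 2023.

\bibitem[CGPT]{CGPT} D.~Chen, Q.~Gendron, M.~Prado and G.~Tahar, \emph{Isoresidual curves}, arXiv preprint, 2024.

\bibitem[EKS]{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, Realizability of branched coverings of surfaces, \emph{Trans. Amer. Math. Soc.} 282 (1984), 773--790.

\bibitem[EHZZ]{EHZZ} M.~El Marraki, N.~Hanusse, J.~Zipperer and A.~Zvonkin, Cacti, braids and complex polynomials, \emph{S\'em. Lothar. Combin.} 37 (1996).

\bibitem[JZ]{JZ} G.~Jones and A.~Zvonkin, Orbits of braid groups on cacti, \emph{Mosc. Math. J.} 2 (2002), 127--160.

\bibitem[KZ]{KZ} A.~Khovanskii and S.~Zdravkovska, Branched covers of $S^2$ and braid groups, \emph{J. Knot Theory Ramifications} 5 (1996), 55--75.

\bibitem[LZ]{LZ} S.~Lando and A.~Zvonkin, \emph{Graphs on surfaces and their applications}, Encycl. Math. Sci. 141, Springer, 2004.

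\bibitem[LO]{LO} F.~Liu and B.~Osserman, The irreducibility of certain pure-cycle Hurwitz spaces, \emph{Amer. J. Math.} 130 (2008), 1687--1708.

\bibitem[MV]{MV} G.~Masbaum and A.~Vaintrob, A new matrix-tree theorem, \emph{Int. Math. Res. Not.} (2002), no.~27, 1397--1426.

\bibitem[Rit]{Ritt} J.~F.~Ritt, Prime and composite polynomials, \emph{Trans. Amer. Math. Soc.} 23 (1922), 51--66.

\bibitem[Tho]{Thom} R.~Thom, L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome, \emph{Topology} 3, suppl.~2 (1965), 297--307.

\bibitem[Waj]{Waj} B.~Wajnryb, Orbits of Hurwitz action for coverings of a sphere with two special fibers, \emph{Indag. Math. (N.S.)} 7 (1996), 549--558.

\bibitem[Zap]{Zap} L.~Zapponi, Fleurs, arbres et cellules: un invariant galoisien pour une famille d'arbres, \emph{Compositio Math.} 122 (2000), 113--133.

\end{thebibliography}

\end{document}
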